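# A short proof of the Galois module structure of Milnor K-theory mod $p^s$ in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be a cyclic extension of degree $p^n$ in characteristic $p$. Mináč, Schultz and Swallow determined the Galois module $K_mE/p^sK_mE$, building on the case $s=1$ due to Bhandari, Lemire, Mináč and Swallow. We give a short direct proof of the whole theorem, including the case $s=1$. It rests on one identity, which comes from the fact that the $p^i$-th cyclotomic polynomial takes the value $p$ at $1$.

## 1. The theorem

Let $E/F$ be a cyclic extension of degree $p^n$ of fields of characteristic $p$, with group $G=\langle\sigma\rangle$. For $0\le i\le n$, let $E_i/F$ be the subextension of degree $p^i$ and let $G_i=\operatorname{Gal}(E_i/F)$. Put $R_s=\mathbb Z/p^s\mathbb Z$.

Fix $m\ge 0$. Write $K_m$ for Milnor K-theory, $k_m=K_m/pK_m$, and $\iota$ and $N$ for the inclusion and norm maps. The norm groups $W_i=N_{E_i/F}\,k_mE_i$ form a chain
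$$k_mF=W_0\supseteq W_1\supseteq\dots\supseteq W_n\supseteq W_{n+1}:=0 .$$

For $0\le i\le n$, choose a family $B_i$ in $K_mE_i$ whose norms to $F$ represent a basis of $W_i/W_{i+1}$. Let $P_i$ be the free $\mathbb ZG_i$-module with basis $(e_b)_{b\in B_i}$. Since $\operatorname{Gal}(E/E_i)$ fixes the image of $K_mE_i$, there is a $G$-homomorphism
$$f\colon P=\bigoplus_{i=0}^nP_i\longrightarrow K_mE,\qquad f(e_b)=\iota_{E_i,E}(b)\quad(b\in B_i).$$

**Theorem.** *For every $s\ge1$, the map $f$ induces an isomorphism $P/p^sP\to K_mE/p^sK_mE$. Consequently:*

**(a)** *$K_mE/p^sK_mE=\bigoplus_{i=0}^nY_i$, where $Y_i\subseteq\iota_{E_i,E}(K_mE_i/p^sK_mE_i)$ is a free $R_sG_i$-module of rank*
$$r_i=\begin{cases}\dim_{\mathbb F_p}N_{E_i/F}k_mE_i\,/\,N_{E_{i+1}/F}k_mE_{i+1},&0\le i<n,\\ \dim_{\mathbb F_p}N_{E/F}k_mE,&i=n.\end{cases}$$
*In particular, $G$ acts trivially on $Y_0$.*

**(b)** *$\widehat{K_mE}:=\varprojlim_sK_mE/p^sK_mE\simeq\bigoplus_{i=0}^n\hat Y_i$, where $\hat Y_i$ is the $p$-adically completed free $\mathbb Z_pG_i$-module of rank $r_i$.*

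Statements (a) and (b) are the main theorem of [MSS], where $\hat Y_i$ is simply called free. In finite rank, completion changes nothing. In infinite rank, "free" has to be read in the completed sense, since otherwise the statement is false (Remark 1).

### Previous work

The only earlier proof that I know occupies two papers.

The case $s=1$ is [BLMS, Theorem 2]. Its proof uses Galois descent for $k_m$, Izhboldin's Hilbert 90 for $K_m$, a decomposition theorem for arbitrary $\mathbb F_pG$-modules, the Krull–Schmidt–Azumaya theorem, and a lemma on restricting cyclic modules to subgroups. It proceeds by induction on $n$. The prime $2$ is treated separately and needs its own computation in degree $4$.

The paper [MSS] then lifts bases from $p^{s-1}$ to $p^s$. It uses the absence of $p$-torsion in $K_mE$ and an analysis of the ideals of $R_sG_i$.

There is also a related theorem in representation theory: a $\mathbb Z_pG$-lattice with vanishing $H^1$ on all subgroups is a permutation module. Torrecillas and Weigel [TW, Theorem A] prove this with cohomological Mackey functors, and Estanislau [Es] proves it with a version of Weiss's theorem. Both treat finitely generated lattices, so their results do not apply directly to $K_mE$.

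### What is new

The contribution is the proof. The single identity (3) below replaces Hilbert 90, the decomposition theorem, Krull–Schmidt–Azumaya, the restriction lemma, the induction on $n$ and the special treatment of $p=2$. Since one map $f$ serves for all $s$, no module theory over $R_sG$ is needed either.

I keep three ideas from the earlier proof. Choosing generators along the norm filtration and testing independence on fixed points come from [BLMS]. Cancelling $p$ comes from [MSS].

## 2. Background

We use two formal properties of the norm [FV, Ch. IX, §3]. It is transitive, and $\iota_{F,E_i}N_{E_i/F}=\sum_{g\in G_i}g$ on $K_mE_i$.

Beyond these we cite only two standard theorems about a single field $L$ of characteristic $p$. Neither involves a Galois action, and the earlier proof depends on both. They are surveyed in [I2, §2.4].

* **Izhboldin** [I1, Theorem A]. The group $K_mL$ has no $p$-torsion.

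* **Bloch–Kato–Gabber** [BK, Theorem 2.1]. The following sequence, which is natural in $L$, is exact:
$$0\to k_mL\xrightarrow{\ \mathrm{dlog}\ }\Omega^m_L\xrightarrow{\ \wp\ }\Omega_L^m/d\Omega_L^{m-1}.$$
Here $\mathrm{dlog}\{a_1,\dots,a_m\}=\frac{da_1}{a_1}\wedge\dots\wedge\frac{da_m}{a_m}$, and $\wp(a\theta)=(a^p-a)\theta$ for $a\in L$ and $\theta$ a form of this shape. By convention $\Omega_L^{-1}=0$.

The second theorem gives Galois descent modulo $p$. This is known (see [BLMS, Lemma 1], where the degree $p$ case is credited to Izhboldin). We include the proof for completeness.

**Descent.** *If $E/L$ is finite Galois with group $H$, then $k_mL\to(k_mE)^H$ is bijective.*

*Proof.* By separability $\Omega_E^j=E\otimes_L\Omega_L^j$, so $\Omega^j_L=(\Omega_E^j)^H$. Hence the map is injective, and an element of $(k_mE)^H$ is a form $\omega\in\Omega_L^m$ such that $\wp\omega$ vanishes over $E$.

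Represent $\wp\omega$ by $\alpha\in\Omega^m_L$, so that $\alpha=d\eta$ with $\eta\in\Omega_E^{m-1}$. Choose $c\in E$ with trace $1$ over $L$. Then $c^p$ has trace $1$ and $d(c^p)=0$, so
$$\alpha=\sum_{h\in H}h(c^p\alpha)=d\Big(\sum_{h\in H}h(c^p\eta)\Big)\in d\Omega_L^{m-1}.$$
Thus $\wp\omega$ vanishes over $L$, and $\omega$ comes from $k_mL$. ∎

## 3. Proof of the theorem

Put $M=K_mE$, $V=M/pM$ and $t=\sigma-1$. A bar denotes reduction modulo $p$. We have the polynomial congruences
$$t^{p^i}\equiv\sigma^{p^i}-1,\qquad t^{p^i-1}\equiv1+\sigma+\dots+\sigma^{p^i-1}\pmod p. \tag{1}$$

For $0\le i\le n$ let $V_i$ be the kernel of $t^{p^i}$ on $V$, and put $V_{-1}=0$. Note that $V_n=V$. By (1) and descent, $\iota_{E_i,E}$ identifies $k_mE_i$ with $V_i$. In particular,
$$\text{every element of }V_i\text{ lifts to an element of }M\text{ fixed by }\sigma^{p^i}. \tag{2}$$
By (1), the norm $N_{E_i/F}$ becomes $t^{p^i-1}\colon V_i\to V_0$. Hence $W_i=t^{p^i-1}V_i$. By the choice of the families $B_j$, the space $W_i$ has the basis
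$$w_b:=t^{p^j-1}\,\overline{f(e_b)}\qquad(b\in B_j,\ i\le j\le n).$$

**Lemma.** *Let $0\le i\le n$ and $v\in V$. If $t^{p^i-1}v=0$, then $v\in V_{i-1}+tV$.*

*Proof.* For $i=0$ the hypothesis says that $v=0$. For $i\ge1$, put
$$q=p^{i-1},\qquad\tau=\sigma^q,\qquad\Phi=1+\tau+\dots+\tau^{p-1}.$$
As an integer polynomial in $t$, $\Phi$ has constant term $p$ and is congruent to $t^{pq-q}$ modulo $p$. So
$$\Phi=p+tg,\qquad\text{with }g\in\mathbb Z[t]\text{ and }g\equiv t^{pq-q-1}\pmod p.$$

We apply (2) twice. Since $v\in V_i$, it has a lift $x\in M$ fixed by $\tau^p$, and then $\Phi x$ is fixed by $\tau$. Since $t^qgv=t^{pq-1}v=0$, we have $gv\in V_{i-1}$, so $gx=z+py$ with $y,z\in M$ and $z$ fixed by $\tau$. Therefore
$$p\,(x+ty)=\Phi x-tz. \tag{3}$$
The right side is fixed by $\tau$. As $M$ has no $p$-torsion, $x+ty$ is fixed by $\tau$ too. Hence $v+t\bar y\in V_{i-1}$. ∎

**Surjectivity modulo $p$.** Let $U$ be the image of $\bar f\colon P/pP\to V$. The basis $(w_b)$ shows that $W_i\subseteq t^{p^i-1}U$. So for each $v\in V_i$ there is $u\in U$ with $t^{p^i-1}(v-u)=0$. By the Lemma,
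$$V_i\subseteq U+V_{i-1}+tV\qquad(0\le i\le n).$$
Chaining these inclusions gives $V=U+tV$. Iterating gives $V=U+t^{p^n}V=U$.

**Injectivity modulo $p$.** Since $\mathbb F_pG_j=\mathbb F_p[t]/(t^{p^j})$, the kernel of $t$ on $P/pP$ has the basis $t^{p^j-1}\bar e_b$, for $b\in B_j$ and $0\le j\le n$. The map $\bar f$ sends this basis to the independent family $(w_b)$. So $t$ is injective on $\ker\bar f$. It is also nilpotent, so $\ker\bar f=0$.

**Passage to $p^s$.** Iterating $M=f(P)+pM$ gives $M=f(P)+p^sM$. Now suppose $f(a)\in p^sM$. By injectivity modulo $p$, we have $a=pa'$ for some $a'\in P$. Cancelling $p$ in $M$ gives $f(a')\in p^{s-1}M$. By induction on $s$, $a'\in p^{s-1}P$, so $a\in p^sP$. Thus $f$ is bijective modulo $p^s$.

For (a), let $Y_i$ be the image of $P_i/p^sP_i$. It is free over $R_sG_i$ of rank $|B_i|=r_i$, and by construction it lies in the image of $K_mE_i$.

For (b), the isomorphisms for different $s$ are compatible because $f$ induces all of them. Take the inverse limit and put $\hat Y_i=\varprojlim_sP_i/p^sP_i$. ∎

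## 4. Remarks

These remarks are not used in the proof.

**1. The meaning of "free" in (b).** The elements of $\hat Y_i$ are uniquely the series $\sum_{b\in B_i}a_be_b$ with $a_b\in\mathbb Z_pG_i$ such that, for each $s$, all but finitely many $a_b$ are divisible by $p^s$. If $r_i$ is finite, this is the ordinary free module of rank $r_i$.

If some $r_i$ is infinite, then $\widehat{K_mE}$ is not a direct sum of uncompleted free $\mathbb Z_pG_i$-modules of ranks $r_i$. Such a sum is a free $\mathbb Z_p$-module of infinite rank. It is not $p$-adically complete, since for distinct basis vectors $\varepsilon_0,\varepsilon_1,\dots$ the series $\sum_j p^j\varepsilon_j$ has no limit in it. But $\widehat{K_mE}$ is $p$-adically complete.

This case does occur. For $m=1$, $F=\mathbb F_p(X)$ and $E=\mathbb F_{p^{p^n}}(X)$, the monic irreducible polynomials give infinitely many independent classes in $k_1E$. So the completion in (b) cannot be omitted.

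**2. Small Satz 90.** For $i=n=1$, the Lemma is the known "small Satz 90" for $k_m$; see [I2, §2.4]. Identity (3) proves its analogue in every degree $p^i$ directly.

**3. Lattices.** The argument of §3 uses only property (2) and the absence of $p$-torsion. It therefore also proves the implication (ii)⇒(i) of [TW, Theorem A].

Indeed, let $R$ be a discrete valuation ring with uniformizer $p$, and let $M$ be an $RG$-lattice with $H^1(H,M)=0$ for all subgroups $H\le G$. The cohomology sequence of $0\to M\xrightarrow{p}M\to V\to0$ gives (2). Define $W_i=t^{p^i-1}V_i$. These spaces form a descending chain because $t^{p^{i+1}-p^i}V_{i+1}\subseteq V_i$. Choose $B_i$ among the elements of $M$ fixed by $\sigma^{p^i}$, and replace $\mathbb Z$ and $\mathbb F_p$ by $R$ and $R/pR$.

Section 3 then gives a map $f\colon P\to M$, with $P$ a permutation $RG$-module, that is bijective modulo every $p^s$. It is surjective by Nakayama's lemma, and injective because $\bigcap_sp^sP=0$. So $M$ is a permutation module.

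## References

Result numbers in [BLMS] and [TW] refer to the arXiv versions.

[BK] S. Bloch and K. Kato, *$p$-adic étale cohomology*, Publ. Math. IHÉS **63** (1986), 107–152.

[BLMS] G. Bhandari, N. Lemire, J. Mináč and J. Swallow, *Galois module structure of Milnor K-theory in characteristic $p$*, New York J. Math. **14** (2008), 215–224; arXiv:math/0405503.

[Es] M. Estanislau, *Permutation modules over cyclic $p$-groups*, arXiv:2510.23759 (2025).

[FV] I. Fesenko and S. Vostokov, *Local Fields and Their Extensions*, 2nd ed., Amer. Math. Soc., 2002.

[I1] O. Izhboldin, *On $p$-torsion in $K^M_*$ for fields of characteristic $p$*, in: Algebraic K-theory, Adv. Soviet Math. **4**, Amer. Math. Soc., 1991, 129–144.

[I2] O. Izhboldin, *$p$-primary part of the Milnor K-groups and Galois cohomologies of fields of characteristic $p$*, in: Invitation to Higher Local Fields, Geom. Topol. Monogr. **3** (2000), 19–29.

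[MSS] J. Mináč, A. Schultz and J. Swallow, *Galois module structure of Milnor K-theory mod $p^s$ in characteristic $p$*, New York J. Math. **14** (2008), 225–233; arXiv:math/0602546.

[TW] B. Torrecillas and Th. Weigel, *Lattices and cohomological Mackey functors for finite cyclic $p$-groups*, Adv. Math. **244** (2013), 533–569; arXiv:1209.1932.
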